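\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ws}{\widetilde{S}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Braided Hopf cyclic cohomology]{A Short Proof of the Khalkhali--Pourkia Theorem on Braided Hopf Cyclic Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khalkhali and Pourkia attached a para-cocyclic object to a Hopf algebra with a modular pair in involution in a braided monoidal category. We give a short proof of their theorem, and of the formula identifying $\tau_n^{n+1}$ with the full twist in every degree. The proof rests on one lemma about balanced morphisms and needs no braid diagrams. For symmetric braidings the same lemma gives their cocyclic object with stable anti-Yetter-Drinfeld coefficients.
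\end{abstract}

\maketitle

\section{Introduction}

The cyclic cohomology of a Hopf algebra arose in the work of Connes and Moscovici on the transverse index theorem \cite{cm1,cm2}. It is computed from a cocyclic module which depends on a modular pair in involution $(\delta,\sigma)$. The faces and degeneracies are those of the cobar construction. The cyclic operator $\tau_n$ involves the product, the coproduct and the antipode, and its relations take some work to verify. Hajac, Khalkhali, Rangipour and Sommerh\"auser \cite{hkrs} later allowed module coalgebras in place of the Hopf algebra, and stable anti-Yetter-Drinfeld modules in place of the modular pair.

Khalkhali and Pourkia \cite{kp} carried this theory over to a Hopf algebra $H$ in a monoidal category with braiding $\psi$. Their central result, Theorem 7.1, says that the Connes-Moscovici formulas still define a para-cocyclic object. Its failure to be cocyclic is measured by
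\begin{equation}\label{intro}
\tau_n^{n+1}=(\psi_{H^{n-1},H})^n .
\end{equation}
They verify one of the para-cocyclic relations in degree two, prove \eqref{intro} for $n=2$ (Theorem 7.3), and state it for all $n$ (Remark 7.4). Each of the two verifications takes several pages of formulas and diagrams. Bartulovi\'c \cite{b} computed the powers of $\tau_n$ in all degrees, for any modular pair, and gave another proof of the para-cocyclic relations. Both of his arguments use the graphical calculus. For symmetric braidings, \cite[Theorem 3.6]{kp} also provides a cocyclic object with coefficients; see \cite{p,sh} for later work on coefficients.

In this paper we prove these results of \cite{kp}, in all degrees, from a single lemma. Write $\ws$ for the twisted antipode and consider
\[
p_n\colon H^{\ot(n+1)}\to H^{\ot n},\qquad h\ot v\mapsto \ws(h)\cdot v .
\]
The lemma says that $p_n$ is $\delta$-invariant, and that a $\delta$-invariant morphism on $H\ot V$ is determined by its restriction to $1\ot V$. Applied to $p_n$ composed with a face or a degeneracy, it gives the para-cocyclic relations. Applied to $p_n$ composed with the action of $H$, it shows that $p_n$ carries a braided rotation to $\tau_n$, and \eqref{intro} follows. We never expand a coproduct of $\ws$, and we do not use that the antipode is invertible or that it reverses products or coproducts.

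The ingredients have a history. The closest argument is that of Crainic \cite[Sections 1 and 4]{cr}, for ordinary Hopf algebras. The map $p_n$, the corresponding case of our Lemma \ref{key}, and the idea of comparing $\tau_n$ with a rotation are his. He checks that comparison by expanding iterated coproducts of the twisted antipode. The isomorphism in the proof of Lemma \ref{key} is the classical one from the theory of Hopf modules, and a special case appears in the proof of \cite[Theorem 3.6]{kp}. Describing $\tau_n$ by an extra degeneracy goes back to Dwyer and Kan \cite{dk}. Our contribution is the observation that the lemma, applied to $p_n$ itself, replaces all the expansions. What remains holds in a braided category with no further effort.

Section \ref{sec2} fixes notation and proves the lemma. Section \ref{sec3} treats coefficients in a symmetric category; the computation there is essentially that of \cite{hkrs}. Section \ref{sec4} proves the main theorem, for an arbitrary braiding, using only Section \ref{sec2}.

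\section{Modules over a braided Hopf algebra}\label{sec2}

Let $\C$ be a strict braided monoidal category with unit object $I$ and braiding $\psi$, and let $(H,m,\eta,\Delta,\ve,S)$ be a Hopf algebra in $\C$. As in \cite{kp}, we write $(f,g)$ for $f\ot g$, $V^n$ for $V^{\ot n}$, and $1$ or $1_V$ for an identity morphism. The action of $H$ on a module $V$ is denoted by $\phi_V$.

Left $H$-modules form a monoidal category \cite{maj}. Its unit is $I$ with action $\ve$, and its tensor product carries the diagonal action
\begin{equation}\label{diag}
\phi_{V\ot W}=(\phi_V,\phi_W)(1_H,\psi_{H,V},1_W)(\Delta,1_V,1_W).
\end{equation}
We regard $H$ as a left module by multiplication. The bialgebra axioms then say that $\Delta\colon H\to H^2$ and $\ve\colon H\to I$ are $H$-linear. Let $V_\ve$ denote the object $V$ with the trivial action $(\ve,1_V)$. By \eqref{diag}, the counit axiom and the naturality of $\psi$,
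\begin{equation}\label{triv}
\phi_{H\ot V_\ve}=(m,1_V),\qquad
\phi_{V_\ve\ot W}=(1_V,\phi_W)(\psi_{H,V},1_W).
\end{equation}
In particular $\phi_V\colon H\ot V_\ve\to V$ is $H$-linear for every left module $V$.

A \emph{para-cocyclic object} is a cosimplicial object $X^\bullet$, with faces $\delta_i\colon X^{n-1}\to X^n$ and degeneracies $\sigma_i\colon X^{n+1}\to X^n$ for $0\le i\le n$, together with morphisms $\tau_n\colon X^n\to X^n$ such that
\begin{equation}\label{para}
\begin{aligned}
\tau_n\delta_0&=\delta_n, &\qquad \tau_n\delta_i&=\delta_{i-1}\tau_{n-1}\quad(1\le i\le n),\\
\tau_n\sigma_0&=\sigma_n\tau_{n+1}^2, &\qquad \tau_n\sigma_i&=\sigma_{i-1}\tau_{n+1}\quad(1\le i\le n).
\end{aligned}
\end{equation}
It is \emph{cocyclic} if moreover $\tau_n^{n+1}=1$ for all $n$.

\begin{definition}
Let $M$ be a right $H$-module and $V$ a left $H$-module. A morphism $f\colon M\ot V\to X$ in $\C$ is \emph{balanced} if $f(\phi_M,1_V)=f(1_M,\phi_V)$.
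\end{definition}

If $f$ is balanced and $g$ is $H$-linear, then $f(1_M,g)$ is balanced. For a fixed $M$ we put
\[
p_V=(\phi_M,\phi_V)(1_M,1_H,S,1_V)(1_M,\Delta,1_V)\colon\ M\ot H\ot V\to M\ot V .
\]

\begin{lemma}\label{key}
Let $V$ and $W$ be left $H$-modules, and give $H\ot V$ and $V\ot W$ the diagonal action.
\begin{enumerate}
\item[(i)] The morphism $p_V$ is balanced, and $p_V(1_M,\eta,1_V)=1$.
\item[(ii)] If $f\colon M\ot H\ot V\to X$ is balanced, then $f=f(1_M,\eta,1_V)\,p_V$.
\item[(iii)] If $f\colon M\ot V\ot W\to X$ is balanced, then $f(1_M,\phi_V,1_W)=f\,p_{V_\ve\ot W}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
G=\phi_{H\ot V}(1_H,\eta,1_V)\colon\ H\ot V_\ve\to H\ot V .
\]
It is $H$-linear because the action $\phi_{H\ot V}$ is associative. By \eqref{diag} we have $G=(1_H,\phi_V)(\Delta,1_V)$. Coassociativity and the antipode axiom therefore show that $G$ is invertible, with inverse $(1_H,\phi_V)(1_H,S,1_V)(\Delta,1_V)$. Thus
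\[
p_V=(\phi_M,1_V)(1_M,G^{-1}).
\]

(i) The morphism $(\phi_M,1_V)$ is balanced on $M\ot(H\ot V_\ve)$ by associativity, and $G^{-1}$ is $H$-linear. So $p_V$ is balanced. The second claim follows from $G(\eta,1_V)=(\eta,1_V)$.

(ii) Since $f$ is balanced,
\[
f(1_M,G)=f(\phi_M,\eta,1_V)=f(1_M,\eta,1_V)(\phi_M,1_V).
\]
Now compose on the right with $(1_M,G^{-1})$.

(iii) The morphism $(\phi_V,1_W)\colon H\ot V_\ve\ot W\to V\ot W$ is $H$-linear, so $f(1_M,\phi_V,1_W)$ is balanced. Its composite with $(1_M,\eta,1_V,1_W)$ is $f$. Apply (ii) to the module $V_\ve\ot W$.
\end{proof}

\section{The cocyclic object with coefficients in a symmetric category}\label{sec3}

In this section $\psi$ is a symmetry. By coherence for symmetric monoidal categories \cite[Theorem 2.3]{js}, a morphism built from given morphisms by composition, tensor product and $\psi$ depends only on which output is fed to which input. Sweedler's notation records exactly this information, provided each variable and each Sweedler leg is used once. We use it here to name morphisms; the objects need not have elements. For example, Lemma \ref{key}(iii) reads
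\begin{equation}\label{parts}
f(x,\,hv,\,w)=f\bigl(xh^{(1)},\,v,\,S(h^{(2)})w\bigr).
\end{equation}

Let $C$ be an $H$-module coalgebra, that is, a coalgebra in the category of left $H$-modules. Let $M$ be a \emph{stable anti-Yetter-Drinfeld module}. This is a right $H$-module with a left coaction $\rho(x)=(x_{(-1)},x_{(0)})$ such that
\begin{equation}\label{sayd}
\rho(xh)=\bigl(S(h^{(3)})x_{(-1)}h^{(1)},\ x_{(0)}h^{(2)}\bigr),\qquad x_{(0)}x_{(-1)}=x .
\end{equation}
Put $M\ot C^{n+1}$ in degree $n$, and define faces, degeneracies and cyclic operators by
\begin{align*}
d_i&=(1_M,1_{C^i},\Delta_C,1_{C^{n-i-1}})\quad(0\le i<n),\qquad d_n=t_nd_0,\\
s_i&=(1_M,1_{C^{i+1}},\ve_C,1_{C^{n-i}})\quad(0\le i\le n),\\
t_n(x,c,w)&=(x_{(0)},\,w,\,x_{(-1)}c),
\end{align*}
where $c$ and $w$ stand for the factors $C$ and $C^n$. When $\C$ is abelian, $M\ot_HV$ denotes the cokernel of $(\phi_M,1_V)-(1_M,\phi_V)$, so the projection onto it is the universal balanced morphism.

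\begin{theorem}[{\cite[Proposition 3.5 and Theorem 3.6]{kp}}]\label{coeff}
The objects $M\ot C^{n+1}$, with the operators $d_i,s_i,t_n$, form a para-cocyclic object. If $\C$ is abelian, the operators descend to the objects $M\ot_HC^{n+1}$ and make them a cocyclic object.
\end{theorem}

\begin{proof}
Since $\Delta_C$ and $\ve_C$ are $H$-linear, the coactions
\[
(x,c)\mapsto(x,c^{(1)},c^{(2)}),\qquad (x,c)\mapsto(x_{(-1)}c^{(1)},x_{(0)},c^{(2)})
\]
make $M\ot C$ a $C$-bicomodule. The $d_i$ and $s_i$ are the usual cosimplicial operators of the Hochschild complex of $C$ with coefficients in it.

The relation $t_nd_0=d_n$ is a definition. The relations for $d_i$ with $0<i<n$, and for $s_i$ with $i>0$, hold because these operators touch neither $M$ nor the first copy of $C$. For the remaining two, note that
\[
t^2(x,c,c',w)=(x_{(0)},\,w,\,x_{(-2)}c,\,x_{(-1)}c').
\]
Precomposing with $d_0$ gives $t_nd_n=d_{n-1}t_{n-1}$. Applying $\ve_C$ to the last factor gives $s_nt_{n+1}^2=t_ns_0$.

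Now let $q\colon M\ot C^{n+1}\to M\ot_HC^{n+1}$ be the projection. The $s_i$, and the $d_i$ with $i<n$, descend because they have the form $(1_M,g)$ with $g$ an $H$-linear morphism. For $t_n$ we have
\begin{align*}
qt_n(xh,c,w)
&\overset{\eqref{sayd}}{=}q\bigl(x_{(0)}h^{(2)},\,w,\,S(h^{(3)})x_{(-1)}h^{(1)}c\bigr)\\
&\overset{\eqref{parts}}{=}q\bigl(x_{(0)},\,h^{(2)}w,\,x_{(-1)}h^{(1)}c\bigr)
=qt_n\bigl(x,\,h^{(1)}c,\,h^{(2)}w\bigr).
\end{align*}
So $qt_n$ is balanced. Hence $t_n$ descends, and so does $d_n=t_nd_0$. All the relations descend because $q$ is an epimorphism. Finally, with $v$ standing for the factor $C^{n+1}$,
\[
qt_n^{n+1}(x,v)=q(x_{(0)},x_{(-1)}v)=q(x_{(0)}x_{(-1)},v)=q(x,v). \qedhere
\]
\end{proof}

\section{The Connes-Moscovici object for an arbitrary braiding}\label{sec4}

From now on $\C$ is any strict braided monoidal category. It need not be additive.

\begin{definition}
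A \emph{modular pair} $(\delta,\sigma)$ consists of an algebra map $\delta\colon H\to I$ and a coalgebra map $\sigma\colon I\to H$ with $\delta\sigma=1$. We put
\[
\ws=(\delta,S)\Delta,\qquad u=m(\ws^2,\sigma),\qquad \omega=m(S\sigma,u).
\]
These are endomorphisms of $H$. The pair is \emph{in involution} if $\omega=1$.
\end{definition}

By the antipode axiom, $S\sigma$ is the inverse of $\sigma$ in the monoid $\operatorname{Hom}(I,H)$, and $\ws\sigma=S\sigma$ because $\delta\sigma=1$. For an ordinary Hopf algebra, $u(h)=\ws^2(h)\sigma$ and $\omega(h)=\sigma^{-1}\ws^2(h)\sigma$.

Put $H^n$ in degree $n$, with $H^0=I$. The operators of \cite[Theorem 7.1]{kp} are
\begin{align*}
\delta_0&=(\eta,1_{H^{n-1}}),\qquad \delta_n=(1_{H^{n-1}},\sigma),\\
\delta_i&=(1_{H^{i-1}},\Delta,1_{H^{n-i-1}})\quad(0<i<n),\\
\sigma_i&=(1_{H^i},\ve,1_{H^{n-i}})\quad(0\le i\le n),\\
\tau_0&=1_I,\qquad \tau_n=m_n(\Delta^{n-1}\ws,1_{H^{n-1}},\sigma)\quad(n\ge1).
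\end{align*}
Here $m_n$ is the product of the braided tensor product algebra $H^n$, so that the diagonal action is $\phi_{H^n}=m_n(\Delta^{n-1},1_{H^n})$. The $\delta_i$ and $\sigma_i$ are the cobar construction of the coalgebra $H$ with the grouplikes $\eta$ and $\sigma$. They involve no braiding and satisfy the cosimplicial identities.

\begin{theorem}\label{main}
For every modular pair, $(H^\bullet,\delta_i,\sigma_i,\tau_n)$ is a para-cocyclic object, and
\[
\tau_n^{n+1}=\omega^{\ot n}\,(\psi_{H^{n-1},H})^n\qquad(n\ge1).
\]
In particular, if the pair is in involution, then $\tau_n$ is invertible, \eqref{intro} holds, and $\tau_2^3=\psi_{H,H}^2$.
\end{theorem}

\begin{proof}
We use Lemma \ref{key} with $M=I$ and $\phi_M=\delta$. Then $p_V=\phi_V(\ws,1_V)$. Write $p_n\colon H^{n+1}\to H^n$ for $p_{H^n}$. The definition of $\tau_n$ says that
\[
\tau_n=p_n\delta_{n+1}.
\]
This also holds for $n=0$, since part (ii) of the lemma with $f=\delta$ gives $p_0=\delta$.

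\medskip
\noindent\textbf{Step 1: $p_n$ is an extra degeneracy.}
By the lemma, $p_n$ is balanced, $p_n\delta_0=1$, and $f=f\delta_0p_k$ for every balanced $f$ on $H^{k+1}$. The degeneracies and the inner faces are $H$-linear, being tensor products of identities with $\ve$ or $\Delta$. So their composites with $p_n$ are balanced, and
\begin{equation}\label{extra}
\begin{aligned}
p_n\delta_i&=p_n\delta_i\delta_0p_{n-1}=p_n\delta_0\delta_{i-1}p_{n-1}=\delta_{i-1}p_{n-1}&&(1\le i\le n),\\
p_n\sigma_i&=p_n\sigma_i\delta_0p_{n+1}=p_n\delta_0\sigma_{i-1}p_{n+1}=\sigma_{i-1}p_{n+1}&&(1\le i\le n+1),\\
p_n\sigma_0&=p_n\sigma_0\delta_0p_{n+1}=p_np_{n+1}.
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 2: the relations \eqref{para}.}
The cosimplicial identities give $\delta_{n+1}\delta_i=\delta_i\delta_n$ and $\delta_{n+1}\sigma_i=\sigma_i\delta_{n+2}$ for $0\le i\le n$. Combining them with \eqref{extra}, we get
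\begin{align*}
\tau_n\delta_0&=p_n\delta_0\delta_n=\delta_n,\\
\tau_n\delta_i&=p_n\delta_i\delta_n=\delta_{i-1}p_{n-1}\delta_n=\delta_{i-1}\tau_{n-1}&&(1\le i\le n),\\
\tau_n\sigma_i&=p_n\sigma_i\delta_{n+2}=\sigma_{i-1}p_{n+1}\delta_{n+2}=\sigma_{i-1}\tau_{n+1}&&(1\le i\le n),\\
\tau_n\sigma_0&=p_n\sigma_0\delta_{n+2}=p_np_{n+1}\delta_{n+2}=p_n\tau_{n+1}.
\end{align*}
The last expression equals $\sigma_n\tau_{n+1}^2$, because
\[
\sigma_n\tau_{n+1}=\sigma_np_{n+1}\delta_{n+2}=p_n\sigma_{n+1}\delta_{n+2}=p_n .
\]
This proves that the object is para-cocyclic.

\medskip
\noindent\textbf{Step 3: $\tau_n$ comes from a rotation.}
Let $r_n=(1_{H^n},u)\psi_{H,H^n}\colon H^{n+1}\to H^{n+1}$. Then
\begin{equation}\label{rot}
\begin{aligned}
\tau_np_n&\overset{(1)}{=}p_n(\phi_{H^n},1_H)(\ws,1_{H^n},\sigma)\\
&\overset{(2)}{=}p_n(1_{H^n},m)(\psi_{H,H^n},1_H)(\ws^2,1_{H^n},\sigma)
\overset{(3)}{=}p_nr_n .
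\end{aligned}
\end{equation}
Equality (1) is the definition of $\tau_n$ and $p_n$. Equality (2) is part (iii) of the lemma for $f=p_n$, $V=H^n$ and $W=H$, written out with \eqref{triv}. Equality (3) is the naturality of $\psi$.

\medskip
\noindent\textbf{Step 4: the power of $\tau_n$.}
Fix $n\ge1$. Put $a=\psi_{H,H^{n-1}}$ and
\[
e_k=(1_{H^{n-k}},\sigma,u^{\ot k})\colon H^n\to H^{n+1}\qquad(0\le k\le n).
\]
For $k<n$, the naturality of $\psi_{H,-}$ gives $r_ne_k=e_{k+1}a$. Since $\tau_n=p_ne_0$, it follows from \eqref{rot} that
\[
\tau_n^{n+1}=\tau_n^np_ne_0=p_nr_n^ne_0=p_ne_na^n=\phi_{H^n}(S\sigma,u^{\ot n})\,a^n .
\]
The grouplike $\sigma$ acts on $H^n$ by left multiplication in every factor, and hence so does its inverse $S\sigma$. Therefore $\tau_n^{n+1}=\omega^{\ot n}a^n$.

To finish, let $b_i$ be the braiding of the factors $i$ and $i+1$ of $H^n$. Then $a=b_{n-1}\cdots b_1$ and $\psi_{H^{n-1},H}=b_1\cdots b_{n-1}$. In the braid group on $n$ strands, the $n$-th powers of these two words are equal: both are the full twist \cite[Section 1.3.3]{kt}.
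\end{proof}

\begin{corollary}
Let $(\delta,\sigma)$ be a modular pair in involution.
\begin{enumerate}
\item[(i)] The object of Theorem \ref{main} is cocyclic if and only if $\psi_{H,H}^2=1$.
\item[(ii)] If $\C$ is abelian, the subobjects $\ker(1-\tau_n^{n+1})$ form a cocyclic object.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) The condition is necessary by the case $n=2$. If it holds, the braid group acts on $H^n$ through the symmetric group, where $b_1\cdots b_{n-1}$ is an $n$-cycle.

(ii) The kernels are preserved by $\tau_n$. They are preserved by the faces and degeneracies because \eqref{para} gives
\[
\tau_n^{n+1}\delta_i=\tau_n^{n-i}\delta_n\tau_{n-1}^{i}=\delta_i\tau_{n-1}^{n},\qquad
\tau_n^{n+1}\sigma_i=\tau_n^{n-i}\sigma_n\tau_{n+1}^{i+2}=\sigma_i\tau_{n+1}^{n+2}. \qedhere
\]
\end{proof}

\begin{remark}
Suppose that $\C$ is symmetric and abelian and that the pair is in involution. In Section \ref{sec3} take $C=H$, and $M=I$ with action $\delta$ and coaction $\sigma$. By Lemma \ref{key}, $p_n$ is the cokernel defining $M\ot_HH^{n+1}$. We have $s_i=\sigma_{i+1}$, and $d_i=\delta_{i+1}$ for $i<n$. Also $t_n=r_n$, since $\omega=1$ means $u=m(\sigma,1_H)$. So \eqref{extra} and \eqref{rot} identify the object of Theorem \ref{coeff} with that of Theorem \ref{main}, as stated in \cite[Section 4]{kp}.
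\end{remark}

\begin{remark}
If $\C$ has a twist $\theta$, then $\theta_{H^n}$ is $\theta_H^{\ot n}$ composed with the full twist. Theorem \ref{main} therefore gives $\tau_n^{n+1}=\theta_{H^n}$ whenever $\omega=\theta_H$. This is the twisted cocyclicity condition of Bartulovi\'c \cite{b}.
\end{remark}

\end{document}
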